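\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{lemmaA}{Algebraic Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\nab}{\tilde\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Extension Theorem for\\ Real K\"ahler Submanifolds in Codimension up to $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the following theorem. If a real K\"ahler submanifold has codimension $p\le 6$ and its complex relative nullity has complex codimension greater than $p$, then, locally on an open dense subset, it is a holomorphic submanifold of a real K\"ahler submanifold of larger dimension. The same construction extends minimal submanifolds to minimal ones.
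\end{abstract}

\section{Introduction}

An isometric immersion $f:M^{2n}\to\R^{2n+p}$ of a K\"ahler manifold $(M^{2n},J)$ is called a \emph{real K\"ahler submanifold}. Its \emph{relative nullity} $\Delta$ is the kernel of the second fundamental form, and we write $\nu_f=\dim\Delta$. In low codimension, $\Delta$ is large unless $f$ comes from a holomorphic submanifold. Hypersurfaces were described in \cite{DG1}. In codimension two, $\nu_f<2n-4$ forces $f$ to be holomorphic along the components of an open dense subset \cite{Da}. Dajczer and Gromoll \cite{DG2} in codimension three, and Yan and Zheng \cite{YZ} in codimension four, showed that a submanifold with small relative nullity lies holomorphically in a larger real K\"ahler submanifold; see also \cite{CD1}. Yan and Zheng conjectured the same for all $p\le 11$.

For $p\le 6$ this is the main result of de Carvalho and Guimar\~aes \cite{CG}, who used the theory of genuine deformations of \cite{DF2}. Chion and Dajczer \cite{CD3} later pointed out that the ruled extension in Proposition 2 of \cite{CG} need not be K\"ahler. They gave another proof, based on \cite{CD1,CD2}, together with partial results for $7\le p\le 11$.

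The purpose of this note is to prove the two theorems of \cite{CG} by a short argument that relies on none of these works. We keep their names. The first concerns minimal immersions.

\begin{theoremA}
Suppose that $f:M^{2n}\to\R^{2n+p}$, $p\le 6$, is a minimal real K\"ahler submanifold. There is an open dense subset of $M^{2n}$ each of whose connected components $U$ has one of these properties:
\begin{enumerate}[(i)]
\item $\nu_f\ge 2n-2p$ on $U$;
\item $f|_U=g\circ h$, where $g:N^{2n+2s}\to\R^{2n+p}$, $s\ge1$, is a minimal real K\"ahler submanifold and $h:U\to N$ is a holomorphic embedding.
\end{enumerate}
\end{theoremA}

The second is the general statement. In both, the case $2s=p$ is allowed and means that $f|_U$ is holomorphic.

\begin{theoremB}
Suppose that $f:M^{2n}\to\R^{2n+p}$, $p\le 6$, is a real K\"ahler submanifold. There is an open dense subset of $M^{2n}$ each of whose connected components $U$ has one of these properties:
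\begin{enumerate}[(i)]
\item $\dim\Delta\cap J\Delta\ge 2n-2p$ on $U$;
\item $f|_U=g\circ h$, where $g:N^{2n+2s}\to\R^{2n+p}$, $s\ge1$, is a real K\"ahler submanifold and $h:U\to N$ is a holomorphic embedding.
\end{enumerate}
\end{theoremB}

The arguments in \cite{CG,CD3} extract from the second fundamental form a normal subbundle with a complex structure. Two differential conditions must then be secured: the complex structure is parallel, and the subbundle is parallel along a certain distribution. In \cite{CD3} there is also a case analysis of the leaves of that distribution.

We drop the second condition, and we do not ask the subbundle to lie in the first normal space. We simply take a null subbundle $W\supset T^{1,0}M$ of $\C^{2n+p}$ that is orthogonal to its own derivatives and has the \emph{largest possible rank}. Maximality makes the span of the second fundamental form of $W$ nondegenerate, and then its nullity is large. Either $W$ gives an extension, or we can lower its rank by one while controlling the nullity (Lemma \ref{descent}). After at most two such steps we have an extension or the estimate (i).

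The maximal choice and this descent are what is new here. The form $\phi$ below and the ruled extension along its nullity come from \cite{DF2}, and were brought to this problem in \cite{CG}. The other borrowed ideas are credited where they appear.

Section \ref{SecPre} sets up the notation and constructs the extensions. Theorem B is proved in Section \ref{SecGen}, and Theorem A in Section \ref{SecMin}.

\section{Preliminaries}\label{SecPre}

We first recall a fact on flat bilinear forms, then introduce the bundles used in the proof, and finally record an identity for the second fundamental form $\alpha$ of $f$. Inner products, connections and $\alpha$ are extended \emph{complex bilinearly}, and $\perp$ refers to this extension.

\subsection{Flat bilinear forms}

Let $T,W,P$ be finite dimensional complex vector spaces, and let $\la\,,\ra$ be a nondegenerate symmetric bilinear form on $P$. A subspace $R\subset P$ is \emph{null} if $R\subset R^\perp$, and \emph{nondegenerate} if $R\cap R^\perp=0$. For a bilinear map $\phi:T\times W\to P$, write $\phi^X=\phi(X,\cdot)$ and let $\Sp(\phi)$ be the span of its values. We call $\phi$ \emph{flat} if
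\begin{equation}\label{flat}
\la\phi^X\xi,\phi^Y\eta\ra=\la\phi^Y\xi,\phi^X\eta\ra\qquad\text{for all } X,Y\in T,\ \xi,\eta\in W.
\end{equation}
The following lemma is essentially due to Moore \cite{Mo}.

\begin{lem}\label{moore}
If $\phi$ is flat and $\Sp(\phi)$ is not null, there is $X\in T$ such that $R=\phi^X(W)$ and $L=\Sp(\phi|_{T\times\ker\phi^X})$ satisfy $L\subset R\cap R^\perp\ne R$.
\end{lem}

\begin{proof}
If every $\phi^X(W)$ were null, polarization in $X$ and \eqref{flat} would give $\la\phi^X\xi,\phi^Y\eta\ra\equiv0$. So for generic $X$ the space $R$ is not null and $\phi^X$ has maximal rank. Let $\xi\in\ker\phi^X$ and $Y\in T$. Then $\phi^Y\xi\in R^\perp$ by \eqref{flat}. If $\phi^X\eta_1,\dots,\phi^X\eta_r$ is a basis of $R$, the vectors $\phi^{X+tY}\eta_1,\dots,\phi^{X+tY}\eta_r$ and $\phi^Y\xi=t^{-1}\phi^{X+tY}\xi$ are linearly dependent for all $t\ne0$. Letting $t\to0$ gives $\phi^Y\xi\in R$.
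\end{proof}

\subsection{Admissible bundles and extensions}

We work over a nonempty open set $U\subset M^{2n}$. To \emph{shrink} $U$ is to replace it by a nonempty connected open subset. We always shrink $U$ so that the finitely many kernels, images and intersections under consideration have constant rank, and hence are smooth subbundles.

Regard $T=TM\otimes\C$, through $f_*$, as a subbundle of the trivial bundle with fiber $\C^{2n+p}$ and flat connection $\nab$. Then $T=V\oplus\ov V$, where $V$ is the $i$-eigenbundle of $J$. The bundle $V$ is null and, since $J$ is parallel,
\begin{equation}\label{gauss}
\nab_XZ-\alpha(X,Z)\in V\qquad\text{for } X\in T,\ Z\in\Gamma(V).
\end{equation}

We call a smooth complex subbundle $W\subset U\times\C^{2n+p}$ \emph{admissible} if it is null, contains $V$, and satisfies
\begin{equation}\label{adm}
\la\nab_X\xi,\eta\ra=0\qquad\text{for all } X\in T,\ \xi,\eta\in\Gamma(W).
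\end{equation}
By \eqref{gauss}, $V$ is admissible. So is every subbundle lying between $V$ and an admissible one.

Let $W$ be admissible of rank $n+s$. As $W$ is null, $W\cap\ov W=0$. Hence $P=(W\oplus\ov W)^\perp$ is the complexification of a real subbundle of rank $p-2s$, and $W^\perp=W\oplus P$. Define the tensor
$$
\phi:T\times W\to P,\qquad \phi(X,\xi)=(\nab_X\xi)_P .
$$
By \eqref{gauss}, $\phi=\alpha_P$ on $T\times V$, so $\phi$ is symmetric on $V\times V$. Moreover, $\phi$ \emph{is flat}. Indeed, differentiating \eqref{adm} gives
$$
\la\phi^X\xi,\phi^Y\eta\ra=\la\nab_X\xi,\nab_Y\eta\ra=-\la\nab_Y\nab_X\xi,\eta\ra,
$$
which is symmetric in $X,Y$ because $\la\nab_{[X,Y]}\xi,\eta\ra=0$.

We attach to $W$ the nullity spaces
$$
K=\{\xi\in W:\phi(T,\xi)=0\},\qquad D=V\cap K=\{Z\in V:\alpha(T,Z)\subset W\},
$$
and their complex codimensions $m=m(W)=\dim W/K$ and $c=c(W)=\dim V/D$. Thus
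\begin{equation}\label{mc}
m-c=\dim W/(V+K).
\end{equation}
If $\lambda\in\Gamma(K)$, all first derivatives of $\lambda$ lie in $W$. The $P$-component of $\nab_X\nab_Y\lambda-\nab_Y\nab_X\lambda=\nab_{[X,Y]}\lambda$ is then the Codazzi equation
\begin{equation}\label{codazzi}
\phi(X,\nab_Y\lambda)=\phi(Y,\nab_X\lambda)\qquad\text{for } X,Y\in T,\ \lambda\in\Gamma(K).
\end{equation}

Extensions arise when $W=V+K$. The construction is that of \cite[Proposition 2]{YZ} and \cite[Theorem 2.5]{CD1}, in the present notation.

\begin{pro}\label{ext}
Let $W$ be admissible of rank $n+s$, and suppose that $W$ is spanned by $V$ and sections $\lambda_1,\dots,\lambda_s$ of $K$. Then
$$
g(x,t)=f(x)+\sum_{j=1}^s\big(t_j\lambda_j(x)+\ov{t_j\lambda_j(x)}\big)
$$
is a real K\"ahler submanifold on a neighborhood $N$ of $U\times\{0\}$ in $U\times\C^s$, for the complex structure whose $(1,0)$-bundle is mapped onto $W$ by $g_*$. The embedding $h(x)=(x,0)$ is holomorphic, and $f|_U=g\circ h$.
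\end{pro}

\begin{proof}
The $\lambda_j$ and their first derivatives lie in $W$, so the complexified differential of $g$ at $(x,t)$ takes values in $W_x\oplus\ov W_x$. It is an isomorphism onto this space when $t=0$, hence on a neighborhood $N$ of $U\times\{0\}$. Give $N$ the induced metric, and let $J^N$ act as $i$ on $W$ and as $-i$ on $\ov W$. This almost complex structure is orthogonal because $W$ is null.

Let $\pi:N\to U$ be the projection. By \eqref{adm}, the derivatives of a section of $\pi^*W$ lie in $\pi^*(W\oplus P)$, so their components tangent to $N$ lie in $\pi^*W$. Thus $J^N$ is parallel and $N$ is K\"ahler. Finally, $h$ is holomorphic because $V\subset W$.
\end{proof}

Taking normal components instead, we see that the second fundamental form of $g$ satisfies
\begin{equation}\label{alphag}
\alpha^g(A,B)=\phi(\pi_*A,g_*B)\qquad\text{for } A\in TN\otimes\C,\ B\in T^{1,0}N.
\end{equation}

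\subsection{The complexified second fundamental form}

For $W=V$ we have $\phi=\alpha|_{T\times V}$ and $K=D=\{X-iJX:X\in\Delta\cap J\Delta\}$. Therefore
\begin{equation}\label{nullity}
\dim_\R\Delta\cap J\Delta=2n-2c(V).
\end{equation}
In this case flatness amounts to the symmetry conditions of \cite{FHZ}. It gives
\begin{equation}\label{herm}
\|\alpha(\ov Y,Z)\|^2=\la\alpha(\ov Y,Z),\alpha(\ov Z,Y)\ra=\la\alpha(\ov Z,Z),\alpha(\ov Y,Y)\ra
\end{equation}
for $Y,Z\in V$. The vector $\alpha(\ov Z,Z)$ is real, so it vanishes if it lies in a null subspace. Hence, for $Z\in V$,
\begin{equation}\label{pluri}
\text{if $\alpha(T,Z)$ lies in a null subspace, then $\alpha(\ov V,Z)=0$.}
\end{equation}

\section{General case}\label{SecGen}

We begin with a pointwise estimate. For $W=V$ it is contained in \cite[Theorem 9]{CD2}; compare also the Algebraic Lemma of \cite{CG}. The use of a second vector $Y$ follows \cite{DF1,CD2}.

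\begin{lemmaA}
Let $p\le6$ and let $W$ be admissible of rank $n+s$. At any point where $\Sp(\phi)$ is nondegenerate, $m\le p-2s$.
\end{lemmaA}

\begin{proof}
We may assume $\phi\ne0$. Take $X,R,L$ as in Lemma \ref{moore}. Then $L$ is null and
\begin{equation}\label{dims}
2\dim L<\dim L+\dim R\le\dim P=p-2s .
\end{equation}
So either $\dim L\le1$, or $\dim L=2$ and $W=V$.

\begin{claim}
There is $Y\in T$ such that $L\cap\phi^Y(W)^\perp=0$.
\end{claim}

If $\dim L\le 1$, this holds because $L\cap\Sp(\phi)^\perp=0$. Otherwise $W=V$ and $L$ has a basis $\zeta_1,\zeta_2$. By \eqref{pluri} we have $\alpha(\ov V,\ker\phi^X)=0$, so flatness gives $L\perp\alpha(\ov V,V)$. Since $\Sp(\phi)$ is nondegenerate, no nonzero vector of $L$ is also orthogonal to $\alpha(V,V)$. Thus the quadratic forms $q_j(Y)=\la\zeta_j,\alpha(Y,Y)\ra$ on $V$ are linearly independent. So $q_1/q_2$ has nonzero derivative at some $Y\in V$ in some direction $Z\in V$, that is,
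$$
\la\zeta_1,\alpha(Y,Z)\ra\la\zeta_2,\alpha(Y,Y)\ra-\la\zeta_1,\alpha(Y,Y)\ra\la\zeta_2,\alpha(Y,Z)\ra\ne0 .
$$
Hence no nonzero vector of $L$ is orthogonal to both $\alpha(Y,Y)$ and $\alpha(Y,Z)$, which proves the Claim.

Now let $\xi$ be in the kernel of $\phi^Y:\ker\phi^X\to L$. Then $\phi(T,\xi)$ lies in $L$, and it is orthogonal to $\phi^Y(W)$ by flatness. By the Claim, $\xi\in K$. Therefore $m\le\dim R+\dim L$, and \eqref{dims} ends the proof.
\end{proof}

The next lemma handles the bundles to which Proposition \ref{ext} does not apply. It holds in any codimension. The count in Case 1 is the one made for asymptotic subspaces in \cite{CG,CD3}. Case 2 is what lets us work without assuming that $W$ is parallel along $D$.

\begin{lem}\label{descent}
Let $W$ be admissible with $W\ne V+K$, and let $m=m(W)$. After shrinking $U$, there is an admissible $W'\subset W$ of corank one such that
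$$
c(W')\le 2m-1 .
$$
If $\Sp(\phi)$ is nondegenerate, then moreover $c(W')\le\max\{2m-2,\,m\}$.
\end{lem}

\begin{proof}
By \eqref{mc} we have $c\le m-1$. For any subbundle $W'$ between $V$ and $W$,
$$
c(W')=c+\dim D/D',\qquad\text{where } D'=\{Z\in D:\alpha(T,Z)\subset W'\}.
$$
If $Y\in D$, then $\phi^Y$ vanishes on $V$ by symmetry, hence on $V+K$. So \eqref{codazzi} and \eqref{gauss} give
\begin{equation}\label{key}
\phi(X,\nab_YZ)=\phi(Y,\alpha(X,Z))\qquad\text{for } X\in T,\ Y,Z\in\Gamma(D).
\end{equation}

\emph{Case 1: $\phi^Y=0$ for all $Y\in D$, at every point of $U$.} Take any $W'\supset V+K$ of corank one in $W$. By \eqref{key}, $\nab_YZ\in K$ for $Y,Z\in\Gamma(D)$, and so $\alpha(D,D)\subset W'$. Also $\alpha(\ov V,D)=0$ by \eqref{pluri}. Hence $\alpha$ induces a bilinear map
$$
T/(\ov V\oplus D)\times D\to W/W'
$$
with right kernel $D'$. The first factor has rank $c$ and the target has rank one. Thus $\dim D/D'\le c$, and $c(W')\le2c\le2m-2$.

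\emph{Case 2: otherwise.} After shrinking $U$, there is $Y\in\Gamma(D)$ such that $\phi^Y$ has constant nonzero rank. Take $W'\supset\ker\phi^Y\supset V$ of corank one in $W$. Since $D\subset K$, the formula
$$
\psi:D\to W/K,\qquad \psi(Z)=\nab_YZ \bmod K,
$$
defines a bundle map. By \eqref{key}, $\ker\psi\subset D'$. Hence
$$
c(W')\le c+\rank\psi\le2m-1,
$$
and $c(W')\le 2m-2$ wherever $\psi$ is not onto.

Suppose finally that, at some point, $\psi$ is onto and $\Sp(\phi)$ is nondegenerate. Then \eqref{key} shows that $\Sp(\phi)=\phi^Y(W)$. Since $\phi^Y(V)=0$, flatness gives $\phi(T,V)\perp\phi^Y(W)$, and so $\phi(T,V)=0$. Thus $c=0$ and $c(W')\le m$.
\end{proof}

The two lemmas yield the statement from which both main theorems follow.

\begin{theorem}\label{core}
Let $p\le6$. Every nonempty open subset of $M^{2n}$ contains a nonempty connected open set $U$ over which either $c(V)\le p$, or there is an admissible bundle $W\ne V$ with $K$ of constant rank and $W=V+K$.
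\end{theorem}

\begin{proof}
Among all admissible bundles over nonempty open subsets $U$ of the given set, choose $W$ of largest rank $n+s$, and shrink $U$ as usual.

Then $\Sp(\phi)$ is nondegenerate. Otherwise, let $\zeta$ be a nowhere vanishing local section of $\Sp(\phi)\cap\Sp(\phi)^\perp$. The bundle $W\oplus\C\zeta$ is null, so on it the left side of \eqref{adm} is tensorial and skew-symmetric in $\xi,\eta$. For $\xi\in\Gamma(W)$ we have $\la\nab_X\xi,\zeta\ra=\la\phi(X,\xi),\zeta\ra=0$. Hence $W\oplus\C\zeta$ is admissible, contrary to the choice of $W$.

The Algebraic Lemma now gives $m\le p-2s$. If $s=0$, this says that $c(V)\le p$. If $s\ge1$ and $W=V+K$, we are also done. So assume $W\ne V+K$. Then $1\le m\le p-2s$, so $s$ is $1$ or $2$. Let $W'$ be given by Lemma \ref{descent}.

If $s=1$, then $W'=V$ and
$$
c(V)\le\max\{2p-6,\,p-2\}\le p .
$$

If $s=2$, then $m\le p-4\le2$, so $c(W')\le m\le p-4$. As $W'/V$ has rank one, \eqref{mc} gives $m(W')\le p-3$. Either $W'$ satisfies the second alternative of the theorem, or Lemma \ref{descent} applies to $W'$ and gives
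$$
c(V)\le2(p-3)-1<p .
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first alternative of Theorem \ref{core} is (i), by \eqref{nullity}. The second gives (ii) after shrinking $U$, by Proposition \ref{ext}. Now take a maximal family of pairwise disjoint nonempty connected open sets, each satisfying (i) or (ii). Its members are the components of its union, and that union is dense by Theorem \ref{core}.
\end{proof}

\begin{remark}
Whichever bundle produces the extension above, its rank $n+s$ and its codimension $m$ satisfy $m\le p-2s$. By \eqref{alphag}, the complex relative nullity of $g$ therefore has real dimension $2\rank K\ge2n-2p+6s$. This recovers the estimate for the extension in \cite[Theorem 1]{CD3} when $p\le6$.
\end{remark}

\section{Minimal case}\label{SecMin}

It remains to choose the sections in Proposition \ref{ext} so that $g$ is minimal when $f$ is.

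\begin{proof}[Proof of Theorem A]
Since $f$ is minimal, summing \eqref{herm} over $Y$ in a unitary basis of $V$ gives $\alpha(\ov V,V)=0$, a fact due to \cite{DR}. Let $W=V+K$ be as in the second alternative of Theorem \ref{core}. Then $\phi(\ov V,W)=0$, and \eqref{codazzi} shows that $\nab_{\ov Z}\lambda\in K$ for all $Z\in V$ and $\lambda\in\Gamma(K)$.

After shrinking $U$, some fixed linear map $\C^{2n+p}\to\C^k$ restricts to an isomorphism on every fiber of $K$. Consider the frame of $K$ that it sends to the standard basis. The derivatives of this frame along $\ov V$ lie in $K$ and are sent to zero, so they vanish. Thus the frame is holomorphic. Shrinking again, choose $\lambda_1,\dots,\lambda_s$ from it so that together with $V$ they span $W$.

For the extension $g$ of Proposition \ref{ext} and $Z\in V$, the vectors
$$
g_*Z=Z+\sum_jt_j\nab_Z\lambda_j\qquad\text{and}\qquad g_*\,\partial/\partial t_j=\lambda_j
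$$
lie in $W$. So $J^N$ is the product complex structure of $U\times\C^s$, and $\pi$ is holomorphic. By \eqref{alphag}, $\alpha^g(\ov A,B)\in\phi(\ov V,W)=0$ for all $A,B\in T^{1,0}N$. Hence $g$ is minimal. Since $\nu_f\ge\dim\Delta\cap J\Delta$, we conclude as in the proof of Theorem B.
\end{proof}

\end{document}
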